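# Short proofs of termination, finiteness of models and the Sarkisov program for threefolds over a positive-dimensional base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stigant proved that every minimal model program (MMP) for a dlt threefold pair over a positive-dimensional base terminates, in residue characteristics 0 and $p>5$. We give a short proof from the same earlier results. Only finitely many flips lie over any one point of the base, so each discrepancy is eventually constant, and this reduces the problem to terminal flips. We also give direct proofs of the other two theorems of Stigant's paper: finiteness of models and the Sarkisov program.

## 1. Introduction

Let $R$ be a finite-dimensional excellent domain with a dualizing complex and no residue field of characteristic 2, 3 or 5. Let $T$ be a quasi-projective $R$-scheme. A *threefold* is a normal integral scheme of dimension 3, projective over $T$, **whose image in $T$ has positive dimension**. Divisors have real coefficients. Maps, equivalences and positivity are relative to $T$ unless another base is named.

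A *step* of a $(K_X+\Delta)$-MMP is a diagram $X\to Z\leftarrow X^+$ of birational morphisms of threefolds such that:

- $X\to Z$ is not an isomorphism, and $X^+\to Z$ is small or an isomorphism;
- $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are ample over $Z$, where $\Delta^+$ is the push-forward of $\Delta$.

An *extremal step* is the flip or divisorial contraction of an extremal ray on a $\mathbb Q$-factorial threefold. The main theorem is the following.

**Theorem A.** *Every MMP for a log canonical threefold pair $(X,\Delta)$ terminates. In particular this holds for dlt pairs, $\mathbb Q$-factorial or not.*

**Theorem B.** *Let $X$ be a threefold, $A\ge0$ a $\mathbb Q$-divisor, and $\mathcal C$ a rational polytope of boundaries $\Delta\ge A$ with $(X,\Delta)$ lc. Assume either that $A$ is ample and some pair $(X,\Gamma)$ is klt, or that $A$ is big and $(X,\Delta)$ is klt for all $\Delta\in\mathcal C$. Let $\mathcal E\subseteq\mathcal C$ be the set where $K_X+\Delta$ is pseudo-effective.*

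1. *The members of $\mathcal E$ have only finitely many weak log canonical models $X\dashrightarrow Y_i$. The set $\mathcal W_i$ of boundaries having the model $Y_i$ is a rational polytope, and $\mathcal E=\bigcup\mathcal W_i$.*
2. *They have only finitely many ample models $X\dashrightarrow Z_j$, and the corresponding sets $\mathcal A_j$ partition $\mathcal E$.*
3. *For each $i$ there are an index $j$ and a morphism $Y_i\to Z_j$ with $\mathcal W_i\subseteq\overline{\mathcal A_j}$.*
4. *$\mathcal E$ is a rational polytope, and each $\mathcal A_j$ is a finite union of relative interiors of rational polytopes.*

**Theorem C.** *Two Sarkisov related threefold Mori fibre spaces are connected by Sarkisov links.*

The definitions for Theorem C are recalled in §5.

### Previous results

Over a field of characteristic zero, threefold termination is due to Shokurov and Kawamata [Sh1, Ka, Sh2]. Finiteness of models is proved there in [Sh2, BCHM], and the Sarkisov program in [Co, HM].

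In our setting, Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek [BMP] constructed the MMP. They proved termination for pseudo-effective pairs and termination with scaling. Stigant then proved Theorem A for dlt pairs, Theorem B and Theorem C [S, Theorems 1.1, 1.3, 1.2]. His are the only proofs I know in this generality.

Xie and Xue [XX, Theorem 1.6] obtain dlt termination over Dedekind bases when $X_{\mathbb Q}\neq\emptyset$, allowing residue characteristic 5. Waldron [W, Corollary 1.6] proves termination of lc flips that are also flips for an effective divisor.

### What is new

The core of Stigant's termination proof is the construction of a dense open subset of $T$ over which no flips occur [S, Theorems 3.3, 3.4]. It needs a shrinking argument with Picard numbers and difficulty, an induction on boundary components with cases according to $\dim T$, and a transfer from terminal to klt pairs. He then uses a numerical pull-back of divisors from singular base surfaces [S, Lemmas 2.7, 2.8].

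We need none of this. We control only the finitely many points of $T$ lying under divisors of non-positive discrepancy. The whole proof is §3, and it covers lc pairs at no extra cost.

For Theorems B and C, [S] develops an MMP and a theory of polytopes for an auxiliary class of "rlt" pairs. It also quotes abundance [BBS], a finiteness theorem from [BMP], and the geography and link theorems of [HM]. We replace these by one induction on the Picard number and a direct description of the chambers. Rlt pairs appear only because they occur in the definitions behind Theorem C.

Several ideas are borrowed. Lifting an MMP to a crepant model is standard, difficulty is from [Sh1], and adding a vertical divisor to the boundary is used in [S]. The compactness argument of §4 is modelled on [Sh2, BCHM], the chambers on [HK], and the plane section in §5 on [HM].

## 2. Inputs

We use log resolutions, finiteness of the Picard number, Kleiman's criterion, and the negativity, rigidity and Kodaira lemmas. We also use these standard facts ([KM, 2.36, 3.38], [Ko, 2.30]):

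- Discrepancies $a(E,X,\Delta)$ do not decrease in a step. The discrepancy of a contracted divisor increases strictly. A flip increases that of $E$ exactly when the centre of $E$ lies in the flipping locus, equivalently in the flipped locus.
- A klt pair has finitely many exceptional divisors of discrepancy $\le0$.
- A terminal scheme is regular in codimension 2.

The following results are from [BMP, §9], and all are also used in [S]. Starred numbers refer to the preprint version of [BMP] cited in [S].

**(F1) MMP** [BMP, Theorems G, I]. Let $(X,\Delta)$ be a $\mathbb Q$-factorial dlt threefold pair. For $H$ ample, $\overline{NE}(X)$ is the sum of its $(K_X+\Delta+H)$-non-negative part and finitely many extremal rays spanned by curves. Negative extremal rays can be contracted, flips exist, and extremal steps preserve $\mathbb Q$-factoriality and the dlt and klt conditions. If $K_X+\Delta$ is pseudo-effective, this MMP terminates.

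**(F2) Base point freeness** [BMP, Theorem H]. Let $(X,\Delta)$ be a $\mathbb Q$-factorial klt threefold pair. A nef $\mathbb Q$-divisor $L$ with $L-(K_X+\Delta)$ nef and big is semiample.

**(F3) Crepant models** [BMP, 9.17\*, 9.19\*]. An lc threefold pair has a projective crepant $\mathbb Q$-factorial dlt model. A klt threefold pair has a small $\mathbb Q$-factorialization, and a projective crepant $\mathbb Q$-factorial terminal model $(Y,B)$ with $B\ge0$.

**(F4) Flips leave the boundary** [BMP, 9.20\*], by the method of [AHK]. In an infinite sequence of flips of $\mathbb Q$-factorial dlt threefold pairs, eventually neither the flipping nor the flipped locus is contained in the support of the boundary.

Note that (F4) says nothing when $\Delta=0$, which is the essential case of Theorem A.

A birational contraction $\phi\colon X\dashrightarrow Y$ is a *nef model* of an $\mathbb R$-Cartier divisor $D$ if $D_Y:=\phi_*D$ is $\mathbb R$-Cartier and nef, and $p^*D\ge q^*D_Y$. Here and below, $p$ and $q$ are the maps from a common resolution to $X$ and $Y$. Nef models of $K_X+\Delta$ are its weak log canonical models. We identify models that are isomorphic compatibly with the maps from $X$.

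**Lemma 1.** *The divisor $P(D):=q^*D_Y$ does not depend on the nef model $Y$. If $Y'$ is another nef model and $D_{Y'}$ is ample, then $Y\dashrightarrow Y'$ is a morphism and $D_Y$ is the pull-back of $D_{Y'}$.*

*Proof.* Let $M\le p^*D$ be nef. Then $q^*D_Y-M$ is anti-nef over $Y$ and has effective push-forward, so it is effective by negativity. Thus $q^*D_Y$ is the largest nef divisor that is $\le p^*D$. The second assertion follows by rigidity. ∎

## 3. Termination

**Lemma 2.** *Let $(X_i,\Delta_i)_{i\ge0}$ be an infinite MMP. Let $(Y,B)\to(X_0,\Delta_0)$ be a projective crepant $\mathbb Q$-factorial dlt model. Then there is an infinite sequence of extremal $(K_Y+B)$-steps. It consists of flips if, for every prime divisor $E$ on $Y$, the number $a(E,X_i,\Delta_i)$ is independent of $i$.*

*Proof.* Let $X_0\to Z\leftarrow X_1$ be the first step. As $Y\to Z$ is birational, (F1) gives a $(K_Y+B)$-MMP over $Z$ ending in a nef model $(Y_1,B_1)$ over $Z$. It has at least one step, since $K_Y+B$ is not nef over $Z$.

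Now $X_1$ is also a nef model of $K_Y+B$ over $Z$, with $K_{X_1}+\Delta_1$ ample over $Z$. By Lemma 1 there is a crepant morphism $(Y_1,B_1)\to(X_1,\Delta_1)$, so we can repeat. If a divisor $E$ is ever contracted, its discrepancy increases, and by crepancy $a(E,X_i,\Delta_i)$ is not constant. ∎

**Lemma 3.** *Consider an infinite sequence of extremal steps of $\mathbb Q$-factorial dlt threefold pairs $(X_i,\Delta_i)$.*

*(a) All but finitely many steps are $K_{X_i}$-flips.*

*(b) For each closed point $t\in T$, only finitely many flipping loci meet the fibre over $t$.*

*Proof.* (a) Divisorial contractions lower the Picard number, so eventually all steps are flips. If $\Delta_i$ is negative on the flipping ray, its support contains the flipping locus. If it is positive, the support of $\Delta_{i+1}$ contains the flipped locus. So by (F4), $\Delta_i$ is eventually trivial on the ray.

(b) By (a) we may assume that $\Delta_i=0$, that $X_0$ is klt, and that all steps are flips. Replace $T$ by the image of $X_0$. In dimension 3, a flipping locus is a finite union of curves over closed points of $T$.

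Suppose infinitely many of these loci meet the fibre over $t$. Localize to $\operatorname{Spec}\mathcal O_{T,t}$ and omit the steps that become isomorphisms. We get an infinite sequence of flips of $\mathbb Q$-factorial klt threefolds, with all flipping loci in the closed fibre. The dimension is still 3 because a flipping curve survives.

Since $\dim T>0$, we can choose $0\ne h\in\mathfrak m_t$. For small $\varepsilon>0$ the pair $(X_0,\varepsilon\operatorname{div}h)$ is klt. Our flips are flips of this pair, since $\operatorname{div}h$ is principal. On every model the boundary contains the closed fibre, which contradicts (F4). ∎

**Proof of Theorem A.** Suppose there is an infinite MMP. By (F3), Lemma 2 and Lemma 3(a), there is an infinite sequence of $K_{X_i}$-flips of $\mathbb Q$-factorial klt threefolds $X_i$.

Let $E_1,\dots,E_n$ be the exceptional divisors over $X_0$ of discrepancy $\le0$. A flip changes $a(E_j,X_i)$ only if the centre of $E_j$ lies in the flipping locus. In that case the centre lies over a closed point of $T$, and this point depends only on $E_j$. By Lemma 3(b), this happens finitely often. Discarding finitely many flips, we may assume that every $a(E_j,X_i)$ is constant.

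Let $(Y,B)$ be a terminal model of the new $X_0$, as in (F3). Since discrepancies never decrease, the divisors it extracts are among the $E_j$. Lemma 2 therefore gives an infinite sequence of *flips* $(Y_i,B_i)$. Flips preserve terminality, so all $(Y_i,B_i)$, and hence all $Y_i$, are terminal. By Lemma 3(a) we may assume that these are $K_{Y_i}$-flips.

Shokurov's count now applies. Let $d_i$ be the number of exceptional divisors $E$ with $a(E,Y_i)<1$. It is finite, because $Y_i$ is terminal and so all such $E$ appear on any resolution. The scheme $Y_{i+1}$ is regular at the generic point of a flipped curve. Blowing up that curve gives a divisor $E$ with
$$a(E,Y_i)<a(E,Y_{i+1})=1 .$$
Hence $d_{i+1}<d_i$ for all $i$, which is impossible. ∎

## 4. Finiteness of models

Let $X$ be a $\mathbb Q$-factorial threefold, with pseudo-effective cone $\operatorname{Eff}\subseteq N^1(X)$. Call $D$ *adjoint* if
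$$cD\equiv K_X+\Delta+M,\qquad c>0,\quad (X,\Delta)\text{ klt},\quad M\text{ nef and big}.\tag{1}$$
By Kodaira's lemma we may take $M$ ample after changing $\Delta$. So the adjoint classes form an open convex cone $\operatorname{Adj}(X)$.

**Lemma 4.** *Let $D$ satisfy (1).*

*(a) There are finitely many curves such that a class near $D$ is nef if and only if it is non-negative on them. If $D$ is nef, it is semiample.*

*(b) If $D$ is pseudo-effective, there is a finite sequence $X\dashrightarrow Y$ of extremal $(K_X+\Delta)$-steps, each $D$-negative, such that $D_Y$ is nef and adjoint.*

*Proof.* (a) Take $M$ ample. For $D'$ near $D$, the class $cD'-(K_X+\Delta+M/2)$ is ample. So nefness of $D'$ can be tested on the finitely many $(K_X+\Delta+M/2)$-negative rays. These conditions are rational. Hence a nef $D$ is a convex combination of nearby nef $\mathbb Q$-divisors, which are semiample by (F2).

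(b) Suppose $D$ is not nef. By (F1) there are finitely many $D$-negative extremal rays. Let $s\ge0$ be maximal such that $M'=M+sD$ is non-negative on all of them, and choose one on which $M'$ vanishes. Then $M'$ is nef and big, and
$$(c+s)D\equiv K_X+\Delta+M'.$$
So the chosen ray is $(K_X+\Delta)$-negative, and its contraction is birational because $M'$ is big.

Perform this step. By negativity, $M'$ and its push-forward have the same pull-back to a common resolution. Thus (1) holds on the new model, with the push-forward of $\Delta$ as boundary. Repeat. The process stops by Theorem A. ∎

Thus a pseudo-effective adjoint $D$ has a $\mathbb Q$-factorial nef model, and $P(D)$ is semiample. By Lemma 1, on every nef model $Y$ the divisor $D_Y$ is $\mathbb R$-linearly equivalent to the pull-back of an ample divisor under a contraction $Y\to S_D$, with $S_D$ independent of $Y$. By negativity, every effective divisor $\mathbb R$-linearly equivalent to $p^*D$ is at least $p^*D-P(D)$. So $X\dashrightarrow S_D$ is the *ample model* of $D$.

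**Chambers.** Let $\phi\colon X\dashrightarrow Y$ be a birational contraction with $Y$ $\mathbb Q$-factorial. Let $E_1,\dots,E_r$ be its exceptional divisors. Put $\phi^*=p_*q^*$ and write
$$D=\phi^*D_Y+\sum_j e_j(D)E_j .$$
By negativity, $p^*\phi^*L\ge q^*L$ for nef $L$, with equality if $L\equiv0$. Likewise $p^*D=q^*D_Y$ if $D\equiv0$. Hence $D\mapsto(D_Y,e_1(D),\dots,e_r(D))$ identifies $N^1(X)$ with $N^1(Y)\times\mathbb R^r$. The classes having $Y$ as a nef model form the *chamber*
$$\operatorname{Ch}(Y)=\operatorname{Nef}(Y)\times\mathbb R_{\ge0}^r .\tag{2}$$
It is a closed convex subcone of $\operatorname{Eff}$ with non-empty interior. For $D$ in the interior, $D_Y$ is ample. So distinct chambers have disjoint interiors by Lemma 1.

**Proposition 5.** *Let $Q\subseteq\operatorname{Adj}(X)$ be compact. Only finitely many chambers meet $Q$, and they cover $Q\cap\operatorname{Eff}$. Each agrees near $Q$ with a rational polyhedral cone.*

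*Proof.* Call a cone *good* if it is rational polyhedral and lies in a chamber. We claim that near each adjoint class $D$, finitely many good cones cover $\operatorname{Eff}$. We use induction on $\rho(X/T)$, allowing $T$ to vary. The cases $\rho=0$ and $D\notin\operatorname{Eff}$ are trivial.

*Case 1: $D\ne0$ is nef.* Put $S=S_D$, and let $F$ be the kernel of $N^1(X/T)\to N^1(X/S)$. As $D\in F$, we have $\rho(X/S)<\rho(X/T)$. By Lemma 4(a), all classes in $F$ near $D$ are nef. Choose a rational polyhedral cone $\tau\subseteq F$ of nef classes that is a neighbourhood of $D$ in $F$.

Over $S$ the zero class is adjoint, hence so is every class. By induction, the pseudo-effective cone over $S$ is covered by finitely many cones that are good over $S$. After subdividing, each is spanned by $\mathbb Q$-divisors $G_1,\dots,G_m$ that are linearly independent in $N^1(X/S)$ and have a common $\mathbb Q$-factorial nef model $Y$ over $S$.

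Each $(G_i)_Y$ is semiample over $S$. Adding to $G_i$ the pull-back of a sufficiently ample divisor on $S$ makes $Y$ a nef model of $G_i$ over $T$. By negativity, $Y$ is also a nef model of each class in $\tau$. So $\tau+\sum\mathbb R_{\ge0}G_i$ is good.

Let $D'$ be pseudo-effective and near $D$. Its image in $N^1(X/S)$ is small and pseudo-effective. So for one of our finitely many cones, $D'=L+\sum a_iG_i$ with small $a_i\ge0$ and $L\in F$. Then $L$ is near $D$, so $L\in\tau$.

*Case 2: $D\neq0$.* Take $\phi\colon X\dashrightarrow Y$ from Lemma 4(b). The claim holds for $D_Y$: by induction if $\rho$ has dropped, and by Case 1 otherwise. The classes for which every step of $\phi$ is non-positive form a rational polyhedral cone $\Lambda$, which is a neighbourhood of $D$. If $\sigma$ is good on $Y$, then $\Lambda\cap\phi_*^{-1}(\sigma)$ is good on $X$. So the claim holds for $D$.

*Case 3: $D=0$.* Every class is then adjoint. Apply Case 2 at each point of the unit sphere and use compactness.

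This proves the claim. So finitely many good cones cover $\operatorname{Eff}$ in an open set $U\supseteq Q$. If a chamber meets $U$, so does its interior. A good cone that meets this interior lies in the chamber. Hence only finitely many chambers meet $U$, and each agrees on $U$ with the sum of those of our good cones that it contains. ∎

**Proof of Theorem B.** In the first case, put $B=\Delta-A$ and write
$$K_X+\Delta=K_X+\big((1-\varepsilon)B+\varepsilon\Gamma\big)+\big(A+\varepsilon(B-\Gamma)\big).$$
For small $\varepsilon>0$ the first bracket is a klt boundary and the second is ample. Thus $K_X+\Delta$ becomes adjoint on a small $\mathbb Q$-factorialization.

In the second case, pass to a small $\mathbb Q$-factorialization and write $\Delta\equiv H+E$ with $H$ ample and $E\ge0$. Then (1) holds with boundary $(1-\varepsilon)\Delta+\varepsilon E$ and $M=\varepsilon H$.

A small $\mathbb Q$-factorialization changes none of the models. So we may assume that $X$ is $\mathbb Q$-factorial and that the classes $K_X+\Delta$, for $\Delta\in\mathcal C$, lie in the interior of a rational polytope $Q\subseteq\operatorname{Adj}(X)$.

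Suppose a polytope of adjoint divisors has a common nef model $Y$. Each curve on $Y$ defines a non-negative affine function on it. On the relative interior of a face, such a function vanishes everywhere or nowhere. Therefore:

(†) *The ample model is constant on the relative interior of each face.*

By Proposition 5 and (†), the classes in $Q$ have finitely many ample models.

Now let $\phi\colon X\dashrightarrow Y$ be any nef model of $D=K_X+\Delta$ with $\Delta\in\mathcal C$. Here $Y$ need not be $\mathbb Q$-factorial. Let $E_j$ be the exceptional divisors and let $H$ be ample on $Y$. For small $\varepsilon>0$, the class
$$G=D+\varepsilon\Big(\phi^*H+\sum E_j\Big)$$
lies in $Q$ and has $Y$ as a nef model, with $G_Y$ ample. So $Y=S_G$, and there are only finitely many such $\phi$.

Choose a chamber $\operatorname{Ch}(Y')$ containing $G$. Every $E_j$ occurs in $p^*G-P(G)$, so it is contracted on $Y'$. Hence the morphism $Y'\to Y$ of Lemma 1 contracts no divisor. It follows that an adjoint $D'$ has $Y$ as a nef model if and only if $D'\in\operatorname{Ch}(Y')$ and $D'_{Y'}\equiv_Y0$. For the "if" part, note that $D'_{Y'}$ is semiample and so descends to $Y$. These conditions define a face of $Q\cap\operatorname{Ch}(Y')$, whose preimage in $\mathcal C$ is a rational polytope. With Lemma 4(b), this proves part 1.

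The set $\mathcal E$ is convex and is a finite union of rational polytopes, so it is a rational polytope. The rest of parts 2–4 follows by applying (†) to each $\mathcal W_i$. In part 3, take for $Z_j$ the ample model on the relative interior of $\mathcal W_i$. ∎

## 5. The Sarkisov program

A contraction is *extremal* if its relative Picard number is 1. A *Mori fibre space* is an extremal contraction $Y\to Z$ of fibre type, with $Y$ $\mathbb Q$-factorial and klt and $-K_Y$ ample over $Z$.

Following [S], a pair $(X,\Delta)$ is *rlt* if, locally over $T$, the divisor $\Delta$ is $\mathbb R$-linearly equivalent to a klt boundary. Two Mori fibre spaces are *Sarkisov related* if they are outputs of MMPs for one $\mathbb Q$-factorial rlt pair.

A *Sarkisov link* from $Y\to Z$ to $Y'\to Z'$ is given by a possibly empty sequence of flops $\widetilde Y\dashrightarrow\widetilde Y'$ of an rlt pair over a base $S$. At the first end one of the following must hold, and likewise at the other end:

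- $\widetilde Y\to Y$ is an extremal divisorial contraction and $Z=S$;
- $\widetilde Y=Y$ and $Z\to S$ is an extremal contraction.

The four combinations are types I–IV. In type IV the second alternative holds at both ends. One then requires $Z\to S$ and $Z'\to S$ to be both of fibre type ($\mathrm{IV}_m$) or both small ($\mathrm{IV}_s$). No condition is placed on the singularities of the bases.

**Proof of Theorem C.** Let $g_i\colon Y_i\to Z_i$, for $i=1,2$, be outputs of MMPs for the rlt pair $(X',\Delta')$.

**Step 1: a common klt model.** Choose a resolution $X\to X'$ with morphisms $f_i\colon X\to Y_i$, such that the exceptional divisors of $f_1$ and $f_2$ together have simple normal crossings. We find a klt boundary $\Delta$ such that $D_0=K_X+\Delta$ satisfies, for $i=1,2$,
$$-(D_0)_{Y_i}\text{ is ample over }Z_i,\qquad e_j(D_0)>0\text{ for all }f_i\text{-exceptional }E_j.\tag{3}$$

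If $(X',\Delta')$ is klt, take the strict transform of $\Delta'$ and add the exceptional divisors over $X'$ with coefficient slightly less than 1.

In general, do this over each member $U$ of a finite open cover of $T$ on which $\Delta'$ is equivalent to a klt boundary. This gives boundaries $\Theta_U$ with coefficients less than 1 that satisfy (3) over $U$. Let $\Delta$ be supported on the exceptional divisors of $f_1$ and $f_2$. Give each such divisor the least of its coefficients in the $\Theta_U$, among those $U$ that its image meets.

Then $(X,\Delta)$ is klt, and $\Delta\le\Theta_U$ over $U$. Lowering coefficients other than that of $E_j$ cannot decrease $e_j$. Lowering coefficients also keeps $-(D_0)_{Y_i}$ big over $Z_i$, hence ample over $Z_i$. So (3) holds.

In particular $D_0\notin\operatorname{Eff}$. Let $\Omega\subseteq\operatorname{Adj}(X)$ be the open convex set of classes $D_0+A$ with $A$ ample.

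**Step 2: the local shape of a chamber.** Let $D\in\Omega\cap\operatorname{Ch}(Y)$. By Proposition 5 the chamber is polyhedral near $D$. Consider a facet through $D$ that is not of the form $e_j=0$. At a nearby point $D'$ of its relative interior, $D'_Y$ is semiample and, by (2), not ample. So the facet is defined by a curve on $Y$.

Thus near $D$ the chamber is cut out by non-negativity on the curves contracted by $Y\to S_D$, and by those inequalities $e_j\ge0$ for which $e_j(D)=0$. The smallest face containing $D$ therefore has codimension
$$c_Y(D)=\rho(Y/S_D)+\#\{j:e_j(D)=0\}.\tag{4}$$

Call $D$ a *Mori point* for $Y\to Z$ if all $e_j(D)>0$ and $Y\to Z=S_D$ is extremal of fibre type. Near a Mori point, $\operatorname{Ch}(Y)$ is a half-space. Classes on the other side are anti-ample over $Z$ on $Y$, so they are not pseudo-effective. Hence $\operatorname{Ch}(Y)$ is the only chamber containing $D$, and all nearby points of $\partial\operatorname{Eff}$ are Mori points for $Y\to Z$.

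By this uniqueness and Lemma 4(b), $(Y,\Delta_Y)$ is klt. Also $-(K_Y+\Delta_Y)\equiv_Z(D-D_0)_Y$ is big over $Z$. So $Y\to Z$ is a Mori fibre space.

Each $g_i$ has a Mori point. Indeed, choose $H$ ample on $Z_i$ such that $L=g_i^*H-(D_0)_{Y_i}$ is ample. Choose $A'$ ample on $X$ and so small that $L-A'_{Y_i}$ is ample. Then
$$A_i=A'+f_i^*(L-A'_{Y_i})$$
is ample. The class $D_0+A_i$ pushes forward to $g_i^*H$, and $e_j(D_0+A_i)=e_j(D_0)+e_j(A')\,$.

Here $e_j(D_0)>0$ by (3), so this number is positive for sufficiently small $A'$. Thus $D_0+A_i$ is a Mori point for $g_i$.

**Step 3: a path.** If $\rho(X)=1$, the two Mori fibre spaces coincide. Otherwise choose general $G_0,G_1,G_2\in\Omega$ near $D_0$, $D_0+2A_1$ and $D_0+2A_2$, and let $\Sigma\subseteq\Omega$ be the triangle they span. Here "general" means that the plane of $\Sigma$ is transverse to all of the countably many rational linear subspaces of $N^1(X)$.

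The class $G_0$ is not pseudo-effective, while $G_1$ and $G_2$ are big. By Step 2, the side $[G_0,G_i]$ crosses $\partial\operatorname{Eff}$ at a Mori point for $g_i$. By convexity and Proposition 5, $\Sigma\cap\partial\operatorname{Eff}$ is a polygonal path joining these two points through the interior of $\Sigma$.

Let $D\in\operatorname{Ch}(Y)$ lie on this path. As $D$ is not big, $Y\to S_D$ has fibre type. By transversality $c_Y(D)\le2$, with equality at only finitely many points $D$. By (4), all other points of the path are Mori points, and along them the Mori fibre space is locally constant. It remains to find a link at each of the finitely many exceptions.

**Step 4: the link.** Fix such a $D$ and put $S=S_D$. Every chamber containing $D$ has $c_Y(D)=2$. Near $D$ it is an intersection of two half-spaces and cuts $\Sigma$ in a sector. These sectors tile $\Sigma\cap\operatorname{Eff}$ near $D$. Let $V_1,\dots,V_k$ be the corresponding models, in order.

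We consider the sides of the sectors near $D$, excluding $D$ itself. The two outer sides lie on the path and give Mori fibre spaces $V_1\to Z$ and $V_k\to Z'$. The inner sides consist of big classes. By (4), each $V=V_m$ is of one of two kinds.

- **(α)** $\rho(V/S)=2$ and all $e_j(D)>0$. On each side, the ample model is an extremal contraction of $V$ over $S$.
- **(β)** $\rho(V/S)=1$ and exactly one $e_j(D)$ vanishes. One side consists of Mori points for $V\to S$, so it is outer. On the other side the ample model is $V$, so it is inner.

Only $V_1$ and $V_k$ can be of kind (β). Let $V$ and $V'$ be adjacent, let $D'$ lie on their common side, and put $S'=S_{D'}$. The morphisms $V\to S'\leftarrow V'$ are birational.

If $V$ is of kind (β), then $V=S'$. Since $V'\ne V$, the model $V'$ is of kind (α). So $V'\to V$ is extremal, and it is divisorial because $V$ is $\mathbb Q$-factorial.

If both are of kind (α), both contract exactly the components of $D'-p_*P(D')$. So they are isomorphic in codimension 1. Since $V\neq V'$, no divisor is ample over $S'$ on both. A prime divisor exceptional over $S'$ would be anti-ample on both, by negativity. Hence both morphisms are small, and $V\dashrightarrow V'$ is a $D$-trivial flop.

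These are flops of one rlt pair. To see this, write $D\equiv K_X+\Delta+A$ with $A$ ample and effective. Over a local base, an ample divisor has an effective $\mathbb R$-linearly equivalent representative whose addition keeps the pair klt, by the Bertini theorem of [BMP, Theorem 2.15 and Lemma 2.34]. Spreading out shows that $(X,\Delta+A)$ is rlt. Its push-forward to any nef model of $D$ is then rlt too.

If $V_1$ is of kind (β), then $Z=S$ and $V_2\to V_1$ is an extremal divisorial contraction. If it is of kind (α), then $Z\to S$ is extremal, because $\rho(V_1/S)=2$ and $\rho(V_1/Z)=1$. The same holds for $V_k$. This is the required link, apart from the extra condition in type IV.

In type IV all $V_m$ are of kind (α). We show that $Z\to S$, and by symmetry $Z'\to S$, has fibre type. Otherwise it is birational, and it contracts a divisor because $\dim Z\le2$. Then some prime divisor on $V_1$ has image of codimension at least 2 in $S$. Let $G$ be its strict transform on $X$.

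For small $\varepsilon>0$, the pseudo-effective class $D+\varepsilon G$ lies in some $\operatorname{Ch}(V_m)$. So the non-zero effective divisor $G_{V_m}$ is semiample over $S$. But $S$ is normal and the image of $G_{V_m}$ has codimension at least 2. Hence $\mathcal O(nG_{V_m})$ pushes forward to $\mathcal O_S$ for all $n\ge0$, a contradiction.

Following the path of Step 3 now factors $f_2\circ f_1^{-1}$ into finitely many Sarkisov links. ∎
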